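\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Zn}{{\mathbb Z^n}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ov}{\overline}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Rationally dilated Meyer wavelets from a shear and reflections}
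\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bownik proved that every expansive rational matrix admits an orthonormal wavelet which comes from a multiresolution analysis (MRA) and has a smooth, compactly supported Fourier transform. We give a short, self-contained, and explicit proof. The scaling functions are sheared tensor products. The wavelets are obtained from them by a finite product of reflections, so that neither filters nor a topological matrix completion theorem are needed. We also give a short proof of the converse: a dilation admitting such a wavelet is rational.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $A$ be a real $n\times n$ matrix which is expansive, meaning that its spectrum lies outside the closed unit disc. A finite set $\Psi=\{\psi^1,\ldots,\psi^L\}$ is an orthonormal wavelet for the dilation $A$ if the functions
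\[
\psi^l_{j,k}(x)=|\det A|^{j/2}\psi^l(A^jx-k),\qquad j\in\Z,\ k\in\Zn,\ l=1,\ldots,L,
\]
form an orthonormal basis of $L^2(\Rn)$. We call $\Psi$ a Meyer wavelet if it is contained in the following subspace of the Schwartz class:
\[
\cM=\{f\in L^2(\Rn): \widehat f\in C_c^\infty(\Rn)\}.
\]

The first example, with $n=1$ and $A=2$, was found by Meyer, and tensor products carry it over to $A=2\mathbf I$, see \cite{Mey}. Auscher \cite{Au} treated all rational dilation factors on the line. For integer matrices, rapidly decaying wavelets of any given finite smoothness were constructed by Strichartz \cite{Str} under a tiling hypothesis and by Bownik \cite{B2} without it, while Bownik and Speegle \cite{BS} obtained Meyer wavelets in the plane. The case of an arbitrary rational matrix was settled in 2025 by Bownik \cite{Bo}.

Our purpose is to give simpler proofs of the three principal theorems of \cite{Bo}. The first supplies the MRA; see Definition \ref{DMRA} for the terminology.

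\begin{theorem}\label{MRA}
Let $A$ be a real expansive matrix and let $\Ga\subset\Rn$ be a full rank lattice. For every sufficiently large $N$ there is an $(A,\Ga)$-MRA of multiplicity $N$ whose scaling functions belong to $\cM$ and have real-valued Fourier transforms.
\end{theorem}

The second is the main result, the existence of Meyer wavelets.

\begin{theorem}\label{main}
Let $A$ be a rational expansive matrix. Put
\[
\Ga=\Zn+A\Zn,\qquad p=|\Ga/A\Zn|,\qquad q=|\Ga/\Zn|.
\]
For every sufficiently large $N$ there are an MRA $\{V_j\}_{j\in\Z}$ as in Theorem \ref{MRA} and a set $\Psi\subset\cM$ of $L=(p-q)N$ functions whose integer translates form an orthonormal basis of $V_1\ominus V_0$. In particular, $\Psi$ is a Meyer wavelet for $A$.
\end{theorem}

The third is a converse, which for $n=1$ goes back to Lemari\'e-Rieusset \cite{KLR}.

\begin{theorem}\label{conv}
Let $\Psi$ be a Meyer wavelet for a real expansive matrix $A$. If the space
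\[
V_0=\ov{\spa}\{\psi^l_{j,k}: j<0,\ k\in\Zn,\ l=1,\ldots,L\}
\]
is invariant under integer translations, then all entries of $A$ are rational.
\end{theorem}

The existence proof in \cite{Bo} has two stages. In the first, the scaling functions are selected from a tensor product basis of Wilson type by means of an expanding ellipsoid. The axes of the ellipsoid have to be aligned with the lattice, which is arranged by rational approximation of orthogonal matrices and by changes of lattice. In the second, a theory of filters and polyphase matrices for rational dilations reduces the problem to completing a smooth matrix function on the torus to a unitary one. Such a completion may fail to exist \cite{PR}. It is obtained from a theorem of Ashino and Kametani \cite{AK}, which applies when the number of missing rows is at least $n/2$.

We keep from \cite{Bo} the one dimensional basis, the idea of truncating a basis along an expanding ellipsoid, and the lattice $\Zn+A\Zn$, whose role was identified by Bownik and Hoover \cite{BH}. Two observations replace the rest.

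In Section \ref{S2} we observe that a tensor product of orthonormal generators stays orthonormal after a triangular shear of the frequency variable. Completing the square diagonalizes any positive definite quadratic form by such a shear. Hence, for any lattice and any ellipsoid, there is a basis whose generators have frequency supports in ellipsoidal shells of bounded width. In Section \ref{S3} we prove Theorem \ref{MRA} by taking the first $N$ of these generators.

In Section \ref{S4} we observe that, when the generators are ordered by the radii of their shells, the inclusion $V_0\subset V_1$ is triangular. As a result, each generator of $V_0$ can be interchanged with a generator of $V_1$ orthogonal to it by a reflection. The product of these reflections maps the remaining generators of $V_1$ to the wavelets of Theorem \ref{main}. Products of reflections are a classical tool of linear algebra \cite{Ho}, and Jia and Micchelli \cite{JM} used Householder reflections to construct wavelets. The point here is that the two vectors being interchanged are orthogonal at every frequency. Thus no denominator can vanish, and no topological question arises.

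In Section \ref{S5}, which is not needed for the construction, we derive Theorem \ref{conv} from a commutator estimate. We do not consider the extension of that theorem to biorthogonal wavelets in weighted $L^2$ spaces, which is also given in \cite{Bo}. All proofs below use only basic Fourier analysis and linear algebra; the references serve to give credit.

\section{Shift invariant bases with frequency supports in shells}\label{S2}

In this section we build the basis from which both the scaling functions and the wavelets are made. We write
\[
\widehat f(\xi)=\int_\Rn f(x)e^{-2\pi i\lan x,\xi\ran}dx,\qquad T_yf(x)=f(x-y),\qquad D_Af(x)=|\det A|^{1/2}f(Ax).
\]
For a lattice $\Ga$ and a family $\Phi\subset L^2(\Rn)$, let $E^\Ga(\Phi)=\{T_\gamma\vp:\gamma\in\Ga,\ \vp\in\Phi\}$, and let $S^\Ga(\Phi)$ be the closed linear span of this system. The superscript is omitted when $\Ga=\Zn$.

The usual bracket product of $f,g\in L^2(\Rn)$, see \cite{BDR}, is the periodic function
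\[
[f,g](\xi)=\sum_{k\in\Zn}\widehat f(\xi+k)\ov{\widehat g(\xi+k)}.
\]
By Plancherel's theorem its Fourier series is $\sum_{k}\lan f,T_kg\ran e^{-2\pi i\lan k,\xi\ran}$. Hence $f\perp S(g)$ if and only if $[f,g]=0$ a.e., and $E(u)$ is orthonormal if and only if $[u,u]=1$ a.e. In the latter case the orthogonal projection $P_uf=\sum_k\lan f,T_ku\ran T_ku$ onto $S(u)$ satisfies
\begin{equation}\label{proj}
\widehat{P_uf}=[f,u]\,\widehat u.
\end{equation}

We begin on the line. The functions in the next lemma are the Fourier transforms of the generators in \cite[Section 2]{Bo}, which are relatives of the Wilson bases \cite{DJJ} and of the local trigonometric bases \cite{CM}. We include a short proof.

\begin{lemma}\label{line}
There are real-valued functions $g_0,g_1,\ldots\in C_c^\infty(\R)$ such that $\big||t|-j/2\big|\le1$ on $\supp g_j$ and, for all $t\in\R$ and $j,j'\ge0$,
\begin{equation}\label{line1}
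\sum_{k\in\Z}g_j(t+k)g_{j'}(t+k)=\delta_{j,j'},\qquad \sum_{j\ge0}g_j(t)^2=1.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth $h\ge0$ with compact support in $(-1/4,3/4)$ whose translates $h_m(t)=h(t-m/2)$ satisfy $\sum_{m\in\Z}h_m^2=1$. For instance, normalize a bump function which is positive on $[0,1/2]$. Note that $h_mh_{m'}=0$ if $|m-m'|\ge2$. Put
\[
g_0=(h_0^2+h_{-1}^2)^{1/2},\qquad g_j=h_j+(-1)^jh_{-j-1}\quad\text{for }j\ge1.
\]
The function $g_0$ is smooth, since it equals $1$ near $[-1/4,1/4]$, equals $h_0$ to the right of this interval, and equals $h_{-1}$ to the left. The support condition is clear. For all $j\ge0$ we have
\[
g_j^2=h_j^2+h_{-j-1}^2,\qquad g_jg_{j+1}=h_jh_{j+1}-h_{-j-2}h_{-j-1},\qquad g_jg_{j'}=0\quad\text{if }j'\ge j+2.
\]
The first formula gives $\sum_jg_j^2=1$. Since $j$ and $-j-1$ have opposite parity, it also shows that the integer translates of $g_j^2$ add up to $\sum_mh_m^2=1$. In the second formula the two products on the right differ by a translation by the integer $j+1$. So the integer translates of $g_jg_{j+1}$ add up to $0$.
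\end{proof}

By a Euclidean norm on $\Rn$ we mean a norm induced by some inner product.

\begin{theorem}\label{shell}
Let $\Ga$ be a full rank lattice and let $\rho$ be a Euclidean norm on $\Rn$. There are functions $w_1,w_2,\ldots\in\cM$ with real-valued Fourier transforms, a nondecreasing sequence $r_m\to\infty$, and a constant $c>0$ such that $E^\Ga(w_1,w_2,\ldots)$ is an orthonormal basis of $L^2(\Rn)$ and
\begin{equation}\label{shell1}
\supp\widehat w_m\subset\{\xi\in\Rn: r_m-c\le\rho(\xi)\le r_m+c\}\qquad\text{for all }m\ge1.
\end{equation}
\end{theorem}

\begin{proof}
A linear change of variables takes $\Ga$ to $\Zn$ and $\rho$ to another Euclidean norm, so we may assume that $\Ga=\Zn$. Completing the square, write
\[
\rho(\xi)^2=\sum_{\nu=1}^na_\nu\,\ell_\nu(\xi)^2,\qquad\text{where } a_\nu>0,\quad \ell_\nu(\xi)=\xi_\nu+\sum_{\mu>\nu}b_{\nu\mu}\xi_\mu,\quad b_{\nu\mu}\in\R.
\]
For a multi-index $\bj=(j_1,\ldots,j_n)\in\N_0^n$ define $w_\bj\in\cM$ and $r_\bj\ge0$ by
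\[
\widehat w_\bj(\xi)=\prod_{\nu=1}^ng_{j_\nu}(\ell_\nu(\xi)),\qquad r_\bj^2=\sum_{\nu=1}^na_\nu(j_\nu/2)^2.
\]
On $\supp\widehat w_\bj$ we have $\big||\ell_\nu(\xi)|-j_\nu/2\big|\le1$ for each $\nu$. There the triangle inequality gives $|\rho(\xi)-r_\bj|\le c$ with $c=(a_1+\cdots+a_n)^{1/2}$.

To prove orthonormality, consider the finite sum
\[
[w_\bj,w_{\bj'}](\xi)=\sum_{k_n\in\Z}\cdots\sum_{k_1\in\Z}\ \prod_{\nu=1}^n(g_{j_\nu}g_{j'_\nu})(\ell_\nu(\xi+k)).
\]
Only the first factor involves $k_1$, and its argument is $t+k_1$ with $t$ independent of $k_1$. By \eqref{line1}, summing over $k_1$ replaces this factor by $\delta_{j_1,j_1'}$, whatever the value of $t$. After that only the second factor involves $k_2$, and so on. Thus $[w_\bj,w_{\bj'}]=\delta_{\bj,\bj'}$.

In other words, for each $\xi$ the vectors $(\widehat w_\bj(\xi+k))_{k\in\Zn}$, $\bj\in\N_0^n$, are orthonormal in $\ell^2(\Zn)$. By \eqref{line1} we also have $\sum_\bj\widehat w_\bj(\xi+k)^2=1$ for every $k$. This says that Bessel's inequality is an equality for each standard unit vector of $\ell^2(\Zn)$, so our vectors form a basis of $\ell^2(\Zn)$. Hence a function $f\in L^2(\Rn)$ with $[f,w_\bj]=0$ a.e.\ for all $\bj$ is zero, which proves completeness. Finally, only finitely many $r_\bj$ lie below any given bound, so we can list the functions $w_\bj$ in order of nondecreasing $r_\bj$.
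\end{proof}

\section{Band-limited MRAs for real dilations}\label{S3}

In this section we show that, for a suitable norm $\rho$, every long enough initial segment of the sequence $w_1,w_2,\ldots$ generates an MRA.

\begin{definition}\label{DMRA}
Let $A$ be expansive and let $\Ga$ be a full rank lattice. Suppose that $E^\Ga(\vp^1,\ldots,\vp^N)$ is an orthonormal basis of a closed subspace $V_0\subset L^2(\Rn)$. The spaces $V_j=D_A^jV_0$, $j\in\Z$, form an \emph{$(A,\Ga)$-MRA} of \emph{multiplicity} $N$, with \emph{scaling functions} $\vp^1,\ldots,\vp^N$, if
\begin{equation}\label{axioms}
V_0\subset V_1,\qquad\bigcap_{j\in\Z}V_j=\{0\},\qquad\ov{\bigcup_{j\in\Z}V_j}=L^2(\Rn).
\end{equation}
\end{definition}

Fix $A$ and $\Ga$, and let $B=A^\top$, so that $\supp\widehat{D_Af}=B(\supp\widehat f)$. We use the standard norm adapted to $B$, given by $\rho(\xi)^2=\sum_{j\ge0}|B^{-j}\xi|^2$. The series converges because the spectral radius of $B^{-1}$ is less than $1$. Since $\rho(B\xi)^2=\rho(\xi)^2+|B\xi|^2$ and all norms on $\Rn$ are equivalent, there is $\la>1$ such that
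\begin{equation}\label{expand}
\rho(B\xi)\ge\la\rho(\xi)\qquad\text{for all }\xi\in\Rn.
\end{equation}
Apply Theorem \ref{shell} to $\Ga$ and $\rho$, and put $X_m=S^\Ga(w_m)$. Then
\begin{equation}\label{decomp}
L^2(\Rn)=\bigoplus_{m\ge1}X_m=\bigoplus_{l\ge1}D_AX_l.
\end{equation}
Choose $m_0$ such that $(\la-1)r_{m_0}>(\la+1)c$. Both existence theorems rest on the following inclusion.

\begin{lemma}\label{tri}
For every $m\ge1$,
\[
X_m\subset\bigoplus_{l<\max(m,m_0)}D_AX_l.
\]
\end{lemma}

\begin{proof}
Let $l\ge\max(m,m_0)$. By \eqref{shell1}, \eqref{expand}, and the choice of $m_0$, every $\xi\in B(\supp\widehat w_l)$ satisfies
\[
\rho(\xi)\ge\la(r_l-c)>r_l+c\ge r_m+c.
\]
Thus $B(\supp\widehat w_l)$ is disjoint from $\supp\widehat w_m$, and so $X_m\perp D_AX_l$. Now use \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MRA}]
Let $N\ge m_0$ and take $w_1,\ldots,w_N$ as scaling functions, so that
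\begin{equation}\label{V0}
V_0=X_1\oplus\cdots\oplus X_N.
\end{equation}
Lemma \ref{tri} gives $V_0\subset V_1$. By \eqref{shell1}, every function in $V_0$ has frequency support in the ball $\{\rho\le r_N+c\}$. Conversely, a function with frequency support in $\{\rho<r_N-c\}$ is orthogonal to $X_m$ for all $m>N$, and hence lies in $V_0$. Note that $r_N>c$. For $j\ge0$ it follows from \eqref{expand} that the functions in $V_{-j}$ have frequency support in $\{\rho\le\la^{-j}(r_N+c)\}$, and that $V_j$ contains all functions with frequency support in $\{\rho<\la^j(r_N-c)\}$. Letting $j\to\infty$ gives the other two conditions in \eqref{axioms}.
\end{proof}

\section{Reflections and the construction of Meyer wavelets}\label{S4}

In this section we prove Theorem \ref{main}. If $e$ and $f$ are orthogonal unit vectors, then the reflection along $e-f$ interchanges them and fixes every vector orthogonal to both. The next lemma applies this remark repeatedly to shift invariant systems.

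\begin{lemma}\label{refl}
Let $f_1,\ldots,f_K$ and $e_1,\ldots,e_{L+K}$ belong to $\cM$. Suppose that each of the systems $E(f_1,\ldots,f_K)$ and $E(e_1,\ldots,e_{L+K})$ is orthonormal, and that
\begin{equation}\label{refl1}
f_s\in S(e_1,\ldots,e_{L+s-1})\qquad\text{for }s=1,\ldots,K.
\end{equation}
Then there are $\psi^1,\ldots,\psi^L\in\cM$ such that $E(\psi^1,\ldots,\psi^L,f_1,\ldots,f_K)$ is an orthonormal basis of $V=S(e_1,\ldots,e_{L+K})$.
\end{lemma}

\begin{proof}
By \eqref{refl1} we have $[f_t,e_{L+s}]=0$ whenever $t\le s$. In particular, the function $u_s=(e_{L+s}-f_s)/\sqrt2$ satisfies $[u_s,u_s]=1$. The reflection $R_s=\mathbf I-2P_{u_s}$ is unitary and commutes with integer translations. It maps $V$ onto $V$, because $S(u_s)\subset V$. By \eqref{proj},
\begin{equation}\label{refl2}
\widehat{R_sg}=\widehat g-[g,e_{L+s}-f_s]\,(\widehat e_{L+s}-\widehat f_s).
\end{equation}
If $g\in\cM$, then the bracket is a locally finite sum of smooth functions, so $R_sg\in\cM$. Formula \eqref{refl2} also shows that
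\[
R_se_{L+t}=e_{L+t}\quad\text{for }s<t,\qquad R_te_{L+t}=f_t,\qquad R_sf_t=f_t\quad\text{for }s>t.
\]
Therefore $R=R_K\cdots R_2R_1$ sends $e_{L+t}$ to $f_t$ for every $t$. Define
\[
\psi^l=Re_l\in\cM,\qquad l=1,\ldots,L.
\]
Then $E(\psi^1,\ldots,\psi^L,f_1,\ldots,f_K)$ is the image under $R$ of the orthonormal basis $E(e_1,\ldots,e_{L+K})$ of $V$.
\end{proof}

It remains to verify \eqref{refl1} for the natural generators of $V_0$ and $V_1$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $A$ is rational, $\Ga=\Zn+A\Zn$ is a lattice. Comparing covolumes gives $p=q|\det A|>q$. Let $N\ge pm_0$, let $L=(p-q)N$, and consider the MRA defined by \eqref{V0}.

As $d$ runs over coset representatives of $\Ga/\Zn$, the integer translates of the $q$ functions $T_dw_m$ form an orthonormal basis of $X_m$. List these functions as $f_1,\ldots,f_{qN}$: first those with $m=1$, then those with $m=2$, and so on up to $m=N$. Likewise, as $d$ runs over coset representatives of $\Ga/A\Zn$, the integer translates of the $p$ functions $D_AT_dw_m$ form an orthonormal basis of $D_AX_m$, because $T_kD_AT_d=D_AT_{Ak+d}$. List them in the same way as $e_1,\ldots,e_{pN}$. All these functions lie in $\cM$, we have $pN=L+qN$, and
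\[
V_0=S(f_1,\ldots,f_{qN}),\qquad V_1=S(e_1,\ldots,e_{pN}).
\]

Suppose that $f_s\in X_m$, so that $m\le N$ and $q(m-1)\le s-1$. By Lemma \ref{tri},
\[
f_s\in S(e_1,\ldots,e_J),\qquad\text{where }J=\max\big(p(m-1),\,p(m_0-1)\big).
\]
Now
\[
p(m-1)=(p-q)(m-1)+q(m-1)\le L+s-1\qquad\text{and}\qquad p(m_0-1)\le N\le L.
\]
Hence \eqref{refl1} holds with $K=qN$. Lemma \ref{refl} yields $\Psi=\{\psi^1,\ldots,\psi^L\}\subset\cM$ such that $E(\Psi)$ is an orthonormal basis of $V_1\ominus V_0$. By \eqref{axioms}, $L^2(\Rn)$ is the orthogonal sum of the spaces $D_A^j(V_1\ominus V_0)$, $j\in\Z$. Thus $\Psi$ is an orthonormal wavelet.
\end{proof}

\begin{remark}
As in \cite{Bo}, the MRA behind $\Psi$ is taken with respect to $\Ga$. It is also an $(A,\Zn)$-MRA, with scaling functions $f_1,\ldots,f_{qN}\in\cM$. For even $N$ these too can be replaced by functions in $\cM$ with real-valued Fourier transforms. Indeed, put $z_\pm=(w_{2m-1}\pm iw_{2m})/\sqrt2$. If $d$ runs over coset representatives of $\Ga/\Zn$, then so does $-d$. Hence the integer translates of the functions $T_dz_+$ and $T_{-d}z_-$ form an orthonormal basis of $X_{2m-1}\oplus X_{2m}$. The two functions in each pair have complex conjugate Fourier transforms, so it suffices to replace them by $(T_dz_++T_{-d}z_-)/\sqrt2$ and $(T_dz_+-T_{-d}z_-)/(i\sqrt2)$.
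\end{remark}

\section{Necessity of rational dilations}\label{S5}

In this section we prove Theorem \ref{conv}. We follow the plan of \cite{KLR, Bo}: an irrational dilation makes $V_0$ invariant under a whole line of translations, and this conflicts with the localization of the projection onto $V_0$. For Meyer wavelets the localization can be expressed by one elementary estimate. Let $M_\eta f(x)=e^{2\pi i\lan\eta,x\ran}f(x)$ and, as before, $B=A^\top$.

\begin{lemma}\label{comm}
Let $\Psi$ and $V_0$ be as in Theorem \ref{conv}, and let $P$ be the orthogonal projection onto $V_0$. There is $C>0$ such that $\|P-M_\eta PM_{-\eta}\|\le C|\eta|$ for all $\eta\in\Rn$.
\end{lemma}

\begin{proof}
Let $\psi\in\Psi$ and put $g=\psi-M_\eta\psi$. The function $\widehat\psi$ is Lipschitz, and the number of nonzero terms in $[g,g](\xi)$ is bounded independently of $\xi$ and $\eta$. Hence $[g,g]\le C_1^2|\eta|^2$. Since $M_\eta P_\psi M_{-\eta}=P_{M_\eta\psi}$, formula \eqref{proj} shows that the Fourier transform of $(P_\psi-M_\eta P_\psi M_{-\eta})f$ equals
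\[
[f,g]\,\widehat\psi+[f,M_\eta\psi]\,\widehat g.
\]
By periodization and the Cauchy--Schwarz inequality, each of the two terms has $L^2$ norm at most $C_1|\eta|\,\|f\|$. Thus $Q=\sum_{\psi\in\Psi}P_\psi$ satisfies $\|Q-M_\eta QM_{-\eta}\|\le C_2|\eta|$.

As $\Psi$ is an orthonormal wavelet, $\mathbf I-P=\sum_{j\ge0}D_A^jQD_A^{-j}$ in the strong operator topology. Using $M_\eta D_A^j=D_A^jM_{B^{-j}\eta}$ we conclude that
\[
\|P-M_\eta PM_{-\eta}\|\le C_2\sum_{j\ge0}|B^{-j}\eta|\le C|\eta|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The set $G=\{y\in\Rn:T_yV_0=V_0\}$ is a closed subgroup of $\Rn$ containing $\Zn$. As observed in \cite{BH}, it also contains $A\Zn$. Indeed, $D_AV_0=V_0\oplus S(\Psi)$ is invariant under integer translations, and $T_kD_A=D_AT_{Ak}$.

Suppose that $A$ is not rational. Then some column of $A$ has infinite order in the compact group $\Rn/\Zn$, so $G$ contains nonzero vectors $y_m\to0$. After passing to a subsequence, $y_m/|y_m|$ converges to a unit vector $v$. For every $t\in\R$ we get $tv=\lim_m\lfloor t/|y_m|\rfloor y_m\in G$. Integrating $T_{tv}$ against a Schwartz function of $t$, we see that $V_0$ is invariant under the Fourier multiplier $\kappa(\lan v,\xi\ran)$ for each $\kappa\in C_c^\infty(\R)$.

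The space $V_0$ is nonzero, and the sets $B^j(\supp\widehat\psi^l)$, $j<0$, lie in a fixed ball. Hence
\[
\tau=\sup\{\lan v,\xi\ran:\xi\in\supp\widehat f,\ f\in V_0\}
\]
is finite. Given $\ve>0$, choose an element of $V_0$ whose frequency support meets the half-space $\lan v,\xi\ran>\tau-\ve/2$. Apply to it a multiplier with $\kappa=1$ on $[\tau-\ve/2,\tau]$ and $\kappa=0$ on $(-\infty,\tau-\ve]$. The result is a nonzero $f\in V_0$ such that the Fourier transform of $M_{\ve v}f$ vanishes where $\lan v,\xi\ran\le\tau$. Thus $PM_{\ve v}f=0$ while $Pf=f$, and so $\|P-M_{-\ve v}PM_{\ve v}\|\ge1$. For small $\ve$ this contradicts Lemma \ref{comm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
R. Ashino and M. Kametani, \emph{A lemma on matrices and a construction of multi-wavelets}, Math. Japon. \textbf{45} (1997), 267--287.

\bibitem{Au}
P. Auscher, \emph{Wavelet bases for $L^2(\R)$ with rational dilation factor}, Wavelets and their applications, Jones and Bartlett, Boston, MA, 1992, pp. 439--451.

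\bibitem{BDR}
C. de Boor, R. DeVore, and A. Ron, \emph{The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$}, J. Funct. Anal. \textbf{119} (1994), 37--78.

\bibitem{B2}
M. Bownik, \emph{The construction of $r$-regular wavelets for arbitrary dilations}, J. Fourier Anal. Appl. \textbf{7} (2001), 489--506.

\bibitem{Bo}
M. Bownik, \emph{Meyer wavelets for rational dilations}, arXiv:2501.17448 (2025).

\bibitem{BH}
M. Bownik and K. Hoover, \emph{Dimension functions of rationally dilated GMRAs and wavelets}, J. Fourier Anal. Appl. \textbf{15} (2009), 585--615.

\bibitem{BS}
M. Bownik and D. Speegle, \emph{Meyer type wavelet bases in $\R^2$}, J. Approx. Theory \textbf{116} (2002), 49--75.

\bibitem{CM}
R. Coifman and Y. Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 259--261.

\bibitem{DJJ}
I. Daubechies, S. Jaffard, and J.-L. Journ\'e, \emph{A simple Wilson orthonormal basis with exponential decay}, SIAM J. Math. Anal. \textbf{22} (1991), 554--573.

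\bibitem{Ho}
A. S. Householder, \emph{Unitary triangularization of a nonsymmetric matrix}, J. Assoc. Comput. Mach. \textbf{5} (1958), 339--342.

\bibitem{JM}
R.-Q. Jia and C. A. Micchelli, \emph{Using the refinement equation for the construction of pre-wavelets V: Extensibility of trigonometric polynomials}, Computing \textbf{48} (1992), 61--72.

\bibitem{KLR}
J.-P. Kahane and P.-G. Lemari\'e-Rieusset, \emph{Fourier series and wavelets}, Gordon and Breach, 1995.

\bibitem{Mey}
Y. Meyer, \emph{Wavelets and operators}, Cambridge University Press, Cambridge, 1992.

\bibitem{PR}
J. Packer and M. Rieffel, \emph{Wavelet filter functions, the matrix completion problem, and projective modules over $C(\mathbb T^n)$}, J. Fourier Anal. Appl. \textbf{9} (2003), 101--116.

\bibitem{Str}
R. Strichartz, \emph{Wavelets and self-affine tilings}, Constr. Approx. \textbf{9} (1993), 327--346.

\end{thebibliography}

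\end{document}
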